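\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condition}{Condition $\mathfrak{B}$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title[LDP for DPP with arbitrary weights]{Large deviation principle for Bergman determinantal point processes with arbitrary locally bounded weights}
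\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eum recently proved a large deviation principle for the determinantal point processes of weighted Bergman spaces on a Stein manifold, when the weight is a smooth strictly plurisubharmonic exhaustion subject to a growth condition. We prove it for every locally bounded measurable weight. The manifold may be any complete K\"ahler manifold with any line bundle, or any holomorphically separable manifold. The Bergman measures converge to the non-pluripolar Monge--Amp\`ere measure of an envelope, and this measure is the only zero of the rate function. On Stein manifolds, when the envelope is locally bounded, the rate function is still the Fenchel--Legendre transform of the equilibrium energy. Examples in every dimension $n\geq2$ show that the theorem extends neither to all complex manifolds nor to all plurisubharmonic weights.
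\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weighted Bergman space defines a determinantal point process (DPP), whose correlation kernel is the Bergman kernel. When the weight is multiplied by a large parameter $k$, the distribution of the points is governed by pluripotential theory. For continuous metrics on big line bundles over compact manifolds, Berman \cite{Ber14} made this precise in a large deviation principle (LDP). His proof rests on the work of Berman and Boucksom \cite{BB10} on the equilibrium energy.

On a noncompact manifold there are usually infinitely many points. Eum \cite{Eum24} computed the limit of the scaled cumulant generating function on bounded pseudoconvex domains, for test functions that keep the weight strictly plurisubharmonic (psh). In \cite{Eum26} the same author obtained a full LDP on Stein manifolds. There the weight $\phi$ is a smooth strictly psh exhaustion satisfying
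\begin{equation*}
\phi\geq1,\qquad i\partial\phi\wedge\bar\partial\phi\leq C\phi\,i\partial\bar\partial\phi ,
\end{equation*}
which is called Condition $\mathfrak A$. It ensures that the psh envelope of $\phi+u$, for $u\in C_c^\infty$, differs from $\phi$ by a compactly supported $C^{1,1}$ function. The failure of this property for general weights is the obstacle described in \cite[Remark 2]{Eum24}.

We show that local boundedness is all that has to be asked of the weight. It need not be continuous, psh or exhaustive, and its behavior at infinity is unrestricted. We also enlarge the class of manifolds. Let $X$ be a connected complex manifold of dimension $n\geq1$ and $\cL$ a holomorphic line bundle on $X$.

\begin{condition}
There is a proper, possibly empty, analytic subset $Z\subset X$ such that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X\setminus Z$ admits a complete K\"ahler metric;
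\item holomorphic functions on $X\setminus Z$ separate points, and $\cL$ is trivial on $X\setminus Z$.
\end{enumerate}
\end{condition}

Case (a) contains all Stein manifolds, all Riemann surfaces, and all compact K\"ahler manifolds and their coverings, with any $\cL$. Case (b) contains all domains in $\C^n$ with trivial $\cL$, pseudoconvex or not.

A \emph{weight} $\phi$ is a measurable Hermitian metric $e^{-\phi}$ on $\cL$, regarded as a Borel function in each trivialization. Let $\cH(k\phi)$ be the space of holomorphic $\cL^k$-valued $n$-forms that are square integrable against $e^{-k\phi}$. Let $\beta_{k\phi}$ be its Bergman measure and $\Theta_k$ its DPP. Here $k$ is a positive integer, or any real number $\geq1$ if $\cL$ is trivial.

Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and let $\MA(v)=(dd^cv)^n/n!$ be the non-pluripolar Monge--Amp\`ere measure, with $\MA(-\infty)=0$. If $X$ admits a complete K\"ahler metric, set
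\begin{equation*}
P\phi=\sup\{v \text{ psh}: v\leq\phi\text{ almost everywhere}\},\qquad \mu_\phi=\MA(P\phi).
\end{equation*}
This envelope was introduced by Guedj, Lu and Zeriahi \cite{GLZ19}. In general it is formed on $X\setminus Z$ or on an envelope of holomorphy; see Section \ref{sec:geom}. For $u\in C_c(X)$, and for locally bounded psh weights $v,v'$, define
\begin{align}
\cF_\phi(u)&=\int_0^1dt\int_Xu\,d\mu_{\phi+tu},\label{defF}\\
\cE(v,v')&=\frac1{(n+1)!}\sum_{j=0}^n\int_X(v-v')(dd^cv)^j\wedge(dd^cv')^{n-j},\label{defE}
\end{align}
the latter when the integrals converge absolutely. Test functions are real-valued throughout.

\begin{maintheo}[=Theorems \ref{thm:energy}, \ref{thm:bergman} and \ref{thm:main}]
Suppose that $(X,\cL)$ satisfies Condition $\mathfrak B$, and let $\phi$ be any locally bounded weight. Then $k^{-n}\beta_{k\phi}\to\mu_\phi$ vaguely. The random measures $L_k=k^{-n}\Theta_k$ obey an LDP in the vague topology at speed $k^{n+1}$, with the good rate function
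\begin{equation*}
I_\phi(\mu)=\sup_{u\in C_c^\infty(X)}\Bigl\{\cF_\phi(u)-\int_Xu\,d\mu\Bigr\},
\end{equation*}
which vanishes only at $\mu_\phi$. If $X$ is Stein and $P\phi$ is locally bounded, then
\begin{equation*}
\cF_\phi(u)=\cE(P(\phi+u),P\phi).
\end{equation*}
\end{maintheo}

In particular, the conclusion of \cite[Theorem 3.17]{Eum26} holds, with the same formula for the rate function, for every locally bounded psh function on every Stein manifold. The restriction on test functions in \cite{Eum24} also disappears. Neither of our two hypotheses can be omitted.

\begin{maintheo}[=Theorem \ref{thm:sharp}]
Let $n\geq2$. There is a K\"ahler manifold of dimension $n$ with a smooth strictly psh function for which $L_k$ satisfies no LDP. There is an unbounded psh function on a ball in $\C^n$ for which $L_k$ satisfies no LDP with a good rate function.
\end{maintheo}

\begin{example}
Let $X$ be a bounded pseudoconvex domain and $\phi=0$. Then $\Theta_k$ is the unweighted Bergman process for every $k$, and the theorem describes the events on which this one process has of the order of $k^n$ points in a compact set. Since $P(tu)=tP(u)$ for $t>0$, the rate function is homogeneous of degree $1+1/n$. If $u\leq0$ and $u\not\equiv0$, then $P(u)<0$ everywhere by the maximum principle. So the compact support property of \cite{Eum26} fails here.
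\end{example}

The convergence of Bergman measures is the main analytic point. For big line bundles on compact manifolds it is due to Berman \cite{Ber09} for smooth weights, and to Berman, Boucksom and Witt Nystr\"om \cite{BBWN11} for continuous ones. On polarized compact manifolds, Finski \cite{Fin25} treats $L^2$ norms on measurable sets, and B{\l}ocki and Darvas \cite{BD26} treat nonsmooth psh weights. For full Bergman spaces on noncompact manifolds, the results we know of \cite{Lin01,Eng02,HM14,Eum26} assume regularity together with positivity of the curvature or a spectral gap.

In our setting there is no total mass with which to compare. Moreover $P\phi$ may have poles, and no strictly psh minorant of $\phi$ is given. We create positivity by balayage in a small ball, which gives it only on a plurifine open set, and we build peak sections that are cut off inside that set. We then pass to measurable weights by showing that Bergman measures put uniformly little mass on sets of small capacity. The deduction of the LDP from the G\"artner--Ellis theorem follows \cite{Ber14,Eum26}.

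Section 2 states the results we use. Section 3 treats in turn the processes, envelopes and energy, Bergman measures, the LDP, and the counterexamples. Section 4 lists what remains open.

\section{Preliminaries}

\subsection{Preliminaries on complex geometry}\label{sec:geom}

Charts always come with a trivialization of $\cL$. A \emph{coordinate ball} is the unit ball $\B$ of a chart containing the closure of $3\B$. Lebesgue measure is $d\lambda$, and it is understood when no measure is written.

If $s=f\,dz_1\wedge\dots\wedge dz_n$ locally, the measure $|f|^2e^{-k\phi}d\lambda$ is globally defined. Its total mass is $\|s\|^2_{k\phi}$. For an orthonormal basis of $\cH(k\phi)$ with local coefficients $f_j$, we have $\beta_{k\phi}=B_{k\phi}\,d\lambda$, where
\begin{equation}\label{extremal}
B_{k\phi}=\sum_j|f_j|^2e^{-k\phi}=\sup_{\|s\|_{k\phi}\leq1}|f|^2e^{-k\phi}.
\end{equation}

Under Condition $\mathfrak B$ we fix a connected open set $X_0\subset X$ and a connected manifold $Y\supset X_0$ that admits a complete K\"ahler metric. In case (a) we take $X_0=Y=X\setminus Z$, with $Z=\emptyset$ whenever this is possible.

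In case (b), the rank theorem gives a holomorphic map $X\setminus Z\to\C^n$ whose Jacobian does not vanish identically. Let $X_0$ be the set where the Jacobian is nonzero. It is a holomorphically separable Riemann domain, so by Oka's theorem it is an open subset of its envelope of holomorphy $Y$, a Stein Riemann domain \cite[Section 5.4]{Hor90}. We extend $\cL$ trivially to $Y$. Holomorphic functions and $n$-forms extend from $X_0$ to $Y$. Each compact $K\subset Y$ lies in the holomorphic hull of a compact $K'\subset X_0$. Holomorphic and psh hulls agree on a Stein manifold \cite{FN80}, so
\begin{equation}\label{hull}
\sup_Kv\leq\sup_{K'}v\qquad\text{for all }v\in PSH(Y).
\end{equation}

In both cases $X\setminus X_0$ is closed and locally pluripolar. Locally square integrable holomorphic forms extend across analytic sets, so $X$ and $X_0$ have the same Bergman spaces when $\phi$ is locally bounded on $X$. We define
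\begin{equation*}
P\phi=\sup\{v\text{ psh on }Y: v\leq\phi\text{ a.e. on }X_0\},\qquad\mu_\phi=\mathbf 1_{X_0}\MA(P\phi),
\end{equation*}
and view $\mu_\phi$ as a measure on $X$. Theorem \ref{thm:bergman} will show that it does not depend on the choices made.

The competitors are locally uniformly bounded above, by the submean inequality and \eqref{hull}. By Choquet's lemma, $P\phi$ is the largest competitor, unless $P\phi\equiv-\infty$. Hence $P$ is monotone, $P(\phi+c)=P\phi+c$ for constants $c$, and $P\phi_j\downarrow P\phi$ if $\phi_j\downarrow\phi$ a.e.

The non-pluripolar measure of a psh function $v$ is the increasing limit of $\mathbf 1_{\{v>-N\}}\MA(\max(v,-N))$. We use the following facts of Bedford--Taylor theory \cite{BT82,BT87,GZ17}.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If locally bounded psh functions $v_j,w_j$ converge decreasingly, or uniformly, to locally bounded psh functions $v,w$, then $w_j\MA(v_j)\to w\MA(v)$ vaguely.
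\item For psh functions $v,v'\not\equiv-\infty$ we have $\MA(v+v')\geq\MA(v)$. If $v\leq v'$, then $\mathbf 1_{\{v=v'\}}\MA(v)\leq\MA(v')$.
\item For open $G\subset\B$, let $\Capa(G)$ be the supremum of $\int_G(dd^cv)^n$ over psh functions $v:2\B\to[-1,0]$. A pluripolar subset of $\B$ has open neighborhoods of arbitrarily small capacity. If continuous psh functions $v_j$ decrease to a bounded psh function $v$ on $2\B$, then $\Capa(\B\cap\{v_j>v+\delta\})\to0$ for each $\delta>0$.
\item For $R\geq2$, the relative extremal function $u_G:R\B\to[-1,0]$ of an open set $G\subset\B$ is psh, equals $-1$ on $G$, and tends to $0$ at the boundary. It satisfies $\int(dd^cu_G)^n\leq\Capa(G)$.
\end{enumerate}

We also need four deeper results.

\begin{theorem}[Di Nezza--Trapani \cite{DT21}]\label{DT}
If $v$ is psh, $f$ is smooth and $v\leq f$ on $3\B$, then $\mathbf 1_{\{v=f\}}\MA(v)=\mathbf 1_{\{v=f\}}(dd^cf)^n/n!$ on $\B$.
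\end{theorem}

This is proved in \cite{DT21} on compact K\"ahler manifolds. To reduce to $\mathbb P^n$, truncate $v$ from below, glue it outside $\B$ to $A\log(1+|z|^2)-A'$ for suitable constants, and enlarge $f$ outside $\B$.

\begin{theorem}[Ohsawa--Takegoshi \cite{OT87}]\label{OT}
Let $V$ be psh on $R\B$ with $V(x)>-\infty$. There is a holomorphic function $g$ with $g(x)=1$ and $\int_{R\B}|g|^2e^{-V}\leq C_{n,R}\,e^{-V(x)}$.
\end{theorem}

\begin{theorem}[Demailly--Koll\'ar {\cite[Theorem 0.2]{DK01}}]\label{DK}
If psh functions $V_j$ converge in $L^1_{\rm loc}$ to a locally bounded psh function $V$, then $e^{-V_j}\to e^{-V}$ in $L^1(K)$ for every compact $K$.
\end{theorem}

\begin{theorem}[Demailly {\cite[Th\'eor\`eme 5.1]{Dem82}}]\label{L2}
Let $Y$ admit a complete K\"ahler metric, and let $V$ be a psh weight on a line bundle $E\to Y$. Let $\sigma=f\,dz_1\wedge\dots\wedge dz_n$ be an $E$-valued form with compact support in a chart, where $f$ is bounded and $\bar\partial f\in L^2$. Suppose that
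\begin{equation*}
i\,\partial\bar f\wedge\bar\partial f\leq H\,(i\partial\bar\partial V)_{\rm ac}\quad\text{a.e.},
\end{equation*}
where $H\geq0$ and the subscript denotes the absolutely continuous part. Then there is a holomorphic $E$-valued $n$-form $s$ on $Y$ with $\|s-\sigma\|_V^2\leq C_n\int He^{-V}$.
\end{theorem}

This is the cited theorem with right-hand side $\bar\partial\sigma$. It requires no strict positivity away from the support of $\bar\partial\sigma$.

\subsection{Preliminaries on probability}

Random elements $L_k$ of a topological space satisfy an LDP at speed $r_k\to\infty$ with a lower semicontinuous rate function $I\geq0$ if
\begin{equation*}
\liminf_k\frac{\log\mathbb P(L_k\in O)}{r_k}\geq-\inf_OI,\qquad
\limsup_k\frac{\log\mathbb P(L_k\in F)}{r_k}\leq-\inf_FI
\end{equation*}
for all open $O$ and closed $F$. The function $I$ is \emph{good} if its sublevel sets are compact. The family is \emph{exponentially tight} if for each $\alpha$ some compact set $\mathcal K$ satisfies $\limsup_k r_k^{-1}\log\mathbb P(L_k\notin\mathcal K)\leq-\alpha$.

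Let $M_+$ be the cone of positive Radon measures on $X$ with the vague topology. A subset is relatively compact exactly when its masses on each compact set are bounded. For compact $K\subset X$, the sets $\{\mu:\mu(K)\geq c\}$ are closed.

\begin{theorem}[G\"artner--Ellis]\label{GE}
Let $L_k$ be exponentially tight in $M_+$. Suppose that
\begin{equation*}
\cF(u)=-\lim_kr_k^{-1}\log\mathbb E\,e^{-r_k\langle u,L_k\rangle}
\end{equation*}
exists, is finite, and is Gateaux differentiable on $C_c(X)$. Then $L_k$ satisfies an LDP with the good rate function $\mu\mapsto\sup_u\{\cF(u)-\langle u,\mu\rangle\}$.
\end{theorem}

This is \cite[Corollary 4.6.14]{DZ} for the space of real Radon measures with the weak topology defined by $C_c(X)$. The LDP restricts to the closed cone $M_+$ by \cite[Lemma 4.1.5]{DZ}.

\section{Main results}

Until Section \ref{sec:sharp}, Condition $\mathfrak B$ is in force, and $\phi,\psi$ denote locally bounded weights on $X$.

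\subsection{Definition of the DPP}

For a bounded Borel function $g$, let $T_{k\phi,g}$ be the compression to $\cH(k\phi)$ of multiplication by $g$. The measure $\beta_{k\phi}$ is locally finite. So if $g$ has compact support, $T_{k\phi,g}$ is of trace class, with trace $\int g\,\beta_{k\phi}$.

\begin{definition}[cf.\ {\cite[Definition 3.3]{Eum26}}]
The process $\Theta_k=\Theta_{k\phi}$ is the DPP that the Macchi--Soshnikov theorem associates with the orthogonal projection onto $\cH(k\phi)$, written in any measurable unitary frame.
\end{definition}

We have the standard relations \cite{Sos00,ST03}
\begin{equation}\label{DPP}
\mathbb E\,\Theta_k=\beta_{k\phi},\qquad\operatorname{Var}\Theta_k(K)\leq\beta_{k\phi}(K),\qquad
\mathbb E\,e^{-k\langle u,\Theta_k\rangle}=\det T_{k\phi,e^{-ku}},
\end{equation}
for compact $K$ and bounded Borel $u$ with compact support. For such $u$, put
\begin{equation*}
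F_k(\phi,u)=-k^{-n-1}\log\mathbb E\,e^{-k\langle u,\Theta_{k\phi}\rangle}.
\end{equation*}

\begin{lemma}[cf.\ {\cite[Lemmas 3.12 and 3.13]{Eum26}}]
For bounded Borel functions $u,v$ with compact support,
\begin{gather}
F_k(\phi,u+v)=F_k(\phi,u)+F_k(\phi+u,v),\label{cocycle}\\
F_k(\phi,u)=\int_0^1dt\int_Xu\,k^{-n}\beta_{k(\phi+tu)}\leq\int_Xu\,k^{-n}\beta_{k\phi}.\label{integral}
\end{gather}
\end{lemma}

\begin{proof}
The Bergman spaces involved coincide as vector spaces and have equivalent norms. Since $\langle s,s'\rangle_{k(\phi+u)}=\langle T_{k\phi,e^{-ku}}s,s'\rangle_{k\phi}$, we have
\begin{equation*}
T_{k\phi,e^{-k(u+v)}}=T_{k\phi,e^{-ku}}T_{k(\phi+u),e^{-kv}}.
\end{equation*}
Taking Fredholm determinants gives \eqref{cocycle}. The function $t\mapsto F_k(\phi,tu)$ is smooth and concave, with derivative $k^{-n}\mathbb E\langle u,\Theta_{k\phi}\rangle$ at $0$. Together with \eqref{cocycle}, this gives \eqref{integral}.
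\end{proof}

\subsection{Pluripotential theory without growth conditions}

We start with the classical balayage, applied to a weight that may have poles.

\begin{lemma}\label{balayage}
Let $p\not\equiv-\infty$ be a psh weight on $Y$ and $\B$ a coordinate ball. There is a psh weight $\hat p\geq p$, equal to $p$ outside $\B$, such that $\sup_\B\hat p\leq\sup_{\partial\B}p$ and $\MA(\hat p)=0$ on $\B$.
\end{lemma}

\begin{proof}
Take smooth psh functions $p_j\downarrow p$ on $2\B$. Replace $p_j$ on $\B$ by the solution of the homogeneous Monge--Amp\`ere equation with the same boundary values. The resulting continuous psh functions $\hat p_j$ decrease to a function $\hat p\geq p$. It equals $p$ outside $\B$ and satisfies the stated upper bound. For $q_j=\max(\hat p_j,-N)$ we have $(q_j+N)\MA(q_j)=0$ on $\B$. By (P1) this passes to the limit. So $\MA(\hat p)$ vanishes on $\B\cap\{\hat p>-N\}$ for every $N$.
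\end{proof}

\begin{proposition}\label{envelope}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $h\leq\phi$ be lower semicontinuous on an open subset $U$ of a chart of $X_0$. Then $\mu_\phi(U\cap\{P\phi<h\})=0$.
\item The measure $\mu_\phi$ is locally finite on $X_0$. If locally bounded weights $\phi_j$ converge to $\phi$ decreasingly or uniformly, then $\mu_{\phi_j}\to\mu_\phi$ vaguely on $X_0$.
\item Suppose that $P\phi$ is locally bounded. Let $v$ be a locally bounded psh weight and $u$ a continuous function with $v\leq\phi+u$ a.e. Then $v\leq P\phi+u$ holds $\mu_\phi$-a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $p=P\phi\not\equiv-\infty$. Each point of $U\cap\{p<h\}$ is the center of a coordinate ball on whose closure $p<c<h$ for some constant $c$. The balayage $\hat p$ on this ball is a competitor for $P\phi$. Hence $\hat p=p$, and $\MA(p)=0$ on the ball.

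(ii) Let $\psi\geq-M$ on a coordinate ball $\B\subset X_0$. By (i), $\mu_\psi|_\B$ is carried by $\{P\psi\geq-M\}$. With $q=\max(P\psi,-M-2)$ and $q'=\max(P\psi,-M-1)$, it follows that
\begin{equation*}
\mu_\psi=(1+q-q')\MA(q)\quad\text{on }\B.
\end{equation*}
Apply this to $\phi$ and the $\phi_j$ with a common $M$, and use (P1).

(iii) Take smooth psh functions $v_j\downarrow v$ near a coordinate ball $\B\subset X_0$. Let $\phi_j=\max(\phi,v_j-u)$ on $\B$ and $\phi_j=\phi$ elsewhere. Then $P\phi_j\downarrow P\phi$. By (i), the measure $(v_j-u-P\phi_j)\MA(P\phi_j)$ is nonpositive on $\B$. By (P1), so is $(v-u-P\phi)\MA(P\phi)$.
\end{proof}

The next theorem identifies $\cF_\phi$. The proof of the LDP does not depend on it.

\begin{theorem}\label{thm:energy}
Let $X$ be Stein and $P\phi$ locally bounded. For every $u\in C_c(X)$, the integrals defining $\cE(P(\phi+u),P\phi)$ converge absolutely, and $\cF_\phi(u)=\cE(P(\phi+u),P\phi)$.
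\end{theorem}

The point is that integration by parts produces no term at infinity. Fix $\chi\in C_c(X)$ with $\chi\geq|u|$, and set
\begin{equation*}
a=P(\phi-\chi),\quad b=P(\phi+\chi),\quad W=b-a,\quad\cV=\{v\text{ psh}:a\leq v\leq b\}.
\end{equation*}
The function $W$ is bounded and the set $\cV$ is convex.

We recall the local calculus. Let $\mathcal D$ be the algebra of functions that are locally differences of bounded psh functions. It is stable under composition with smooth functions. Let $T$ be a sum of products of $n-1$ currents $dd^cv$, with each $v$ locally bounded and psh. For $f,h\in\mathcal D$, the measure $[f,h]_T=df\wedge d^ch\wedge T$ is symmetric and bilinear, is positive for $f=h$, and obeys the product and chain rules. If $f$ has compact support, then
\begin{equation}\label{stokes}
\int f\,dd^ch\wedge T=-\int[f,h]_T .
\end{equation}
Moreover
\begin{equation}\label{nocharge}
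[f,f]_T(\{f=0\})=0 .
\end{equation}
Indeed, for $\sigma(x)=\sqrt{x^2+\delta^2}$ the positive measures
\begin{equation*}
\sigma''(f)[f,f]_T=dd^c\sigma(f)\wedge T-\sigma'(f)\,dd^cf\wedge T
\end{equation*}
have locally bounded mass as $\delta\to0$, while $\sigma''(0)=1/\delta$.

For $\eps>0$, fix a smooth odd function $\tau_\eps$ with $0\leq\tau_\eps'\leq1$, such that $\tau_\eps=0$ on $[-\eps,\eps]$ and $\tau_\eps'=1$ outside $(-2\eps,2\eps)$.

\begin{lemma}\label{cutoff}
Let $v\in\cV$. There are open sets $\Omega_j\uparrow X$ and an increasing sequence of functions $0\leq g_j\in\mathcal D(\Omega_j)$ such that $\{g_j\geq\eps\}\Subset\Omega_j$ for all $\eps>0$, $\lim_jg_j\geq v-a$, and
\begin{equation*}
\sup_j\int_{\Omega_j}\bigl(g_j(dd^cv)^n+dg_j\wedge d^cg_j\wedge(dd^cv)^{n-1}\bigr)<\infty .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\varrho$ be a smooth strictly psh exhaustion. For large $j$, let $\Omega_j$ be the component of $\{\varrho<j\}$ containing a fixed connected compact neighborhood of $\operatorname{supp}\chi$. Let $q_j$ be the envelope of $v-2\chi$ on the Stein manifold $\Omega_j$, and put $g_j=v-q_j\geq0$.

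Both $v-2\sup\chi$ and, for large $A$, $v+A(\varrho-j)$ are competitors. Hence $g_j\leq2\sup\chi$, and $g_j\to0$ at $\partial\Omega_j$. The $q_j$ decrease to a psh weight on $X$ that is at most $v-2\chi\leq\phi-\chi$ a.e. This weight is at most $a$, so $\lim_j g_j\geq v-a$.

Let $S=\sum_{l=0}^{n-1}(dd^cq_j)^l\wedge(dd^cv)^{n-1-l}$. By \eqref{stokes},
\begin{equation*}
\int\tau_\eps(g_j)(dd^cv)^n+\int\tau_\eps'(g_j)[g_j,g_j]_S=\int\tau_\eps(g_j)(dd^cq_j)^n .
\end{equation*}
Proposition \ref{envelope}(iii) on $\Omega_j$ gives $g_j\leq2\chi$ a.e.\ for $(dd^cq_j)^n$. So the right side is at most $2\int\chi(dd^cq_j)^n$, which is bounded in $j$ by the Chern--Levine--Nirenberg inequality. Let $\eps\to0$, and use Fatou's lemma, \eqref{nocharge} and $S\geq(dd^cv)^{n-1}$.
\end{proof}

\begin{lemma}\label{ibp}
Let $v_1,\dots,v_{n+3}\in\cV$. Put $T=dd^cv_1\wedge\dots\wedge dd^cv_{n-1}$, $f=v_n-v_{n+1}$ and $h=v_{n+2}-v_{n+3}$. Then $\int_XW\,dd^cv_n\wedge T<\infty$, and \eqref{stokes} holds with absolutely convergent integrals.
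\end{lemma}

\begin{proof}
Apply Lemma \ref{cutoff} to $v=\frac12b+\frac1{2(n+3)}\sum_iv_i$. We have $v-a\geq W/2$ and $dd^cv_i\leq2(n+3)dd^cv$. By monotone convergence $\int W(dd^cv)^n<\infty$. This proves the first claim and the integrability of $W$ against $|dd^cf\wedge T|$ and $|dd^ch\wedge T|$. The integrals $\int[g_j,g_j]_T$ are bounded as well. We now omit the subscript $T$.

Fix $\eps>0$, and put $\tau=\tau_\eps$ and $\eta_j=\tau'(5g_j)$. Extend $g_j$ and $\eta_j$ by zero. The function $\eta_j\in\mathcal D$ has compact support, and $\int[\eta_j,\eta_j]\leq C_\eps$. The sets
\begin{equation*}
E_j=\{W\geq\eps,\ g_j\leq2\eps/5\}
\end{equation*}
decrease to $\emptyset$, and $\eta_j=1$ on $\{W\geq\eps\}\setminus E_j$. By \eqref{stokes} and the Cauchy--Schwarz inequality,
\begin{align*}
\int\eta_j^2[h,h]&=-\int\eta_j^2h\,dd^ch\wedge T-2\int\eta_jh\,[\eta_j,h]\\
&\leq C+C_\eps\Bigl(\int\eta_j^2[h,h]\Bigr)^{1/2}.
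\end{align*}
So $[h,h]$ has finite mass on $\{W\geq\eps\}$, and the same holds for $[f,f]$. Next,
\begin{equation*}
\int\eta_j\tau(f)\,dd^ch\wedge T=-\int\eta_j\tau'(f)[f,h]-\int\tau(f)[\eta_j,h].
\end{equation*}
Since $|f|\leq W$, all three integrands vanish outside $\{W\geq\eps\}$. By the chain rule the last one vanishes outside $E_j$. Its integral is therefore at most $C_\eps\,([h,h](E_j))^{1/2}$ in modulus, which tends to $0$. Letting $j\to\infty$ gives
\begin{equation*}
\int\tau_\eps(f)\,dd^ch\wedge T=-\int\tau_\eps'(f)[f,h].
\end{equation*}
The same identity holds for the pairs $(f,f)$ and $(h,h)$. For these, Fatou's lemma and \eqref{nocharge} show, as $\eps\to0$, that $[f,f]$ and $[h,h]$ have finite mass on $X$. Dominated convergence now gives \eqref{stokes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
By Lemma \ref{ibp}, $\cE(v):=\cE(v,P\phi)$ converges absolutely on $\cV$, and we can argue as in the compact case \cite{BB10}. Let $v_t$ be the segment joining $v_0,v_1\in\cV$. Differentiate \eqref{defE} and use the symmetry in \eqref{stokes}. The sum telescopes to
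\begin{equation*}
\frac d{dt}\cE(v_t)=\int(v_1-v_0)\MA(v_t),
\end{equation*}
and this is nonincreasing in $t$ by \eqref{stokes} with $f=h$. Therefore
\begin{equation*}
\int(v_1-v_0)\MA(v_1)\leq\cE(v_1)-\cE(v_0)\leq\int(v_1-v_0)\MA(v_0).
\end{equation*}
For $s,t\in[0,1]$, the weight $p_t=P(\phi+tu)$ lies in $\cV$. Proposition \ref{envelope}(iii) gives $p_t-p_s\leq(t-s)u$ a.e.\ for $\MA(p_s)$. Using this also with $s$ and $t$ exchanged, we obtain
\begin{equation*}
(t-s)\int u\,d\mu_{\phi+tu}\leq\cE(p_t)-\cE(p_s)\leq(t-s)\int u\,d\mu_{\phi+su}.
\end{equation*}
By Proposition \ref{envelope}(ii), $\cE(p_t)$ has the continuous derivative $\int u\,d\mu_{\phi+tu}$. Integrate over $[0,1]$.
\end{proof}

\subsection{Bergman kernel asymptotics}

For a measurable weight we have no pointwise bound $B_{k\phi}=O(k^n)$. The following estimates replace it.

\begin{proposition}\label{mass}
Let $\B$ be a coordinate ball of $X$ and $M>0$. For open $G\subset\B$, let $m_k(G)$ be the supremum of $k^{-n}\beta_{k\psi}(G)$ over all weights with $|\psi|\leq M$ on $2\B$.
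\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $m_k(\B)\leq C(n,M)$ for all $k\geq1$.
\item For every $\eps>0$ there is $\delta>0$ such that $\Capa(G)<\delta$ implies $\limsup_km_k(G)\leq\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $1\geq\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of $T=T_{k\psi,\mathbf 1_G}$. Their sum is $\beta_{k\psi}(G)$. If $s\neq0$ has local coefficient $f$, then
\begin{equation}\label{rayleigh}
\frac{\langle Ts,s\rangle_{k\psi}}{\|s\|^2_{k\psi}}\leq e^{2kM}\frac{\int_G|f|^2}{\int_{2\B}|f|^2}.
\end{equation}
Write $f_m$ for the Taylor polynomial of $f$ of degree less than $m$. Homogeneous polynomials of different degrees are orthogonal on balls centered at $0$, so
\begin{equation}\label{taylor}
\int_{r\B}|f-f_m|^2\leq(r/R)^{2m}\int_{R\B}|f|^2\qquad(r\leq R).
\end{equation}
The condition $f_m=0$ has codimension at most $m^n$. By the min-max principle, $\lambda_j\leq e^{2kM}4^{-m}$ for $j>m^n$. With $d=\lceil(2M+1)k\rceil$ we get
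\begin{equation}\label{tail}
\sum_{j>d^n}\lambda_j\leq\sum_{m\geq d}(m+1)^ne^{2kM}4^{-m}\leq Ck^ne^{-k}.
\end{equation}
This proves (i).

For (ii) we find a polynomial of low degree that is very small on $G$, and consider its multiples. We use Gelfond's inequality: there is $C_0=C_0(n)\geq1$ such that
\begin{equation*}
\sup_\B|g|\,\sup_\B|h|\leq C_0^{\deg(gh)}\sup_\B|gh|
\end{equation*}
for nonzero polynomials $g,h$. It holds because the Mahler measure is multiplicative and is comparable to the supremum on $\B$, up to a factor exponential in the degree.

Fix $0<\eta<1$ and let $m=\lceil\eta k\rceil$. Choose $A\geq2$ such that
\begin{equation*}
(A-1)\eta>(2M+1)\log(4C_0^2),
\end{equation*}
and put $R=2e^{A/2}$. Suppose that
\begin{equation*}
\Capa(G)<\delta:=(AR^2)^{-n}\int_\B(dd^c|z|^2)^n.
\end{equation*}
By (P4) and the comparison principle on $R\B$, the set where $u_G<(|z|^2-R^2)/(AR^2)$ cannot contain $\B$. So $Au_G(x)\geq-1$ for some $x\in\B$. Theorem \ref{OT} with $V=mAu_G$ gives a holomorphic function $g$ on $R\B$ with
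\begin{equation*}
g(x)=1,\qquad\int_{R\B}|g|^2\leq C_Ae^m,\qquad\int_G|g|^2\leq C_Ae^{-(A-1)m}.
\end{equation*}
By \eqref{taylor}, $\int_{2\B}|g-g_m|^2\leq C_Ae^{-(A-1)m}$. For large $k$, therefore,
\begin{equation*}
|g_m(x)|\geq\tfrac12,\qquad\int_G|g_m|^2\leq C_Ae^{-(A-1)m}.
\end{equation*}

Consider the sections for which $f_d=g_mh$ with $h$ a polynomial of degree at most $d-m$. They form a subspace of codimension at most $md^{n-1}$. For such a section, Gelfond's inequality gives
\begin{equation*}
\sup_\B|h|^2\leq4C_0^{2d}\sup_\B|f_d|^2\leq CC_0^{2d}\int_{2\B}|f|^2 .
\end{equation*}
By the choice of $A$, we get $\int_G|f_d|^2\leq C_A4^{-d}\int_{2\B}|f|^2$ for large $k$. By \eqref{taylor} the same bound holds for $\int_G|f|^2$. So the quotient \eqref{rayleigh} is at most $C_Ae^{-k}$ on this subspace. Together with \eqref{tail}, this gives
\begin{equation*}
\beta_{k\psi}(G)\leq md^{n-1}+C_Ak^ne^{-k}
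\end{equation*}
uniformly in $\psi$. Thus $\limsup_km_k(G)\leq\eta(2M+1)^{n-1}$, and $\eta$ was arbitrary.
\end{proof}

\begin{lemma}\label{decay}
Let $K$ be a compact subset of a chart of $X_0$, and let $h>P\phi$ be continuous on $K$. Then $B_{k\phi}\leq e^{k(h-\phi)}$ on $K$ for all large $k$.
\end{lemma}

\begin{proof}
The functions $v_k=k^{-1}\log\sum_j|f_j|^2$ are psh, or identically $-\infty$, in the charts of $Y$. Their differences on overlaps converge to those of a weight on $\cL$. They are locally uniformly bounded above, by \eqref{extremal}, the submean inequality and \eqref{hull}. So any sequence $k\to\infty$ has a subsequence along which $v_k$ tends either to $-\infty$ locally uniformly, or in $L^1_{\rm loc}$ to a psh weight $v$ on $Y$.

In the second case, Proposition \ref{mass}(i) gives $\int_\B e^{k(v_k-\phi)}\leq Ck^n$ on each coordinate ball of $X_0$. Hence $\lambda(\B\cap\{v_k>\phi+\delta\})\to0$ for all $\delta>0$. So $v\leq\phi$ a.e.\ on $X_0$, and $v\leq P\phi$. By Hartogs' lemma, $v_k\leq h$ on $K$ eventually along the subsequence. This also holds in the first case, and the lemma follows.
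\end{proof}

Next we treat weights that are smooth on an open set and arbitrary elsewhere. The cut-off below is a function of the difference of two psh weights, and its gradient is absorbed by the curvature of their regularized maximum. This is in the spirit of the estimates of Donnelly and Fefferman \cite{DF83}.

\begin{proposition}\label{smooth}
If $\phi$ is smooth on an open set $U\subset X_0$, then $k^{-n}\beta_{k\phi}\to\mu_\phi$ vaguely on $U$.
\end{proposition}

\begin{proof}
Let $\B$ be a coordinate ball with $\overline{3\B}\subset U$. Put $p=P\phi$ and $D=\B\cap\{p=\phi\}$. On $U$, a psh weight that is at most $\phi$ a.e.\ is at most $\phi$ everywhere. By Proposition \ref{envelope}(i) and Theorem \ref{DT},
\begin{equation}\label{contact}
\mu_\phi=\mathbf 1_D\,(dd^c\phi)^n/n!\quad\text{on }\B.
\end{equation}

\emph{(1) The upper bound.} In affine coordinates $\zeta$ centered at $x\in\B$, write
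\begin{equation*}
\phi=2\operatorname{Re}\Pi+Q+O(|\zeta|^3),
\end{equation*}
where $\Pi$ is a holomorphic polynomial and $Q$ is the Levi form. Apply the submean inequality to $fe^{-k\Pi}$ and the circularly symmetric measure $e^{-kQ}d\lambda$ on $\{|\zeta|<R/\sqrt k\}$. This gives Berman's local Morse inequality \cite{Ber09}:
\begin{equation*}
k^{-n}B_{k\phi}(x)\leq e^{O(R^3/\sqrt k)}\Bigl(\int_{|\zeta|<R}e^{-Q}\Bigr)^{-1}.
\end{equation*}
So $k^{-n}B_{k\phi}$ is uniformly bounded on $\B$. If $x\in D$, then $Q\geq0$, because $p$ touches $\phi$ from below at $x$. In that case $\limsup_kk^{-n}B_{k\phi}(x)\leq\pi^{-n}\det Q$, which is the density of \eqref{contact}. If $x\notin D$, then $B_{k\phi}(x)\to0$ by Lemma \ref{decay}. By dominated convergence, it remains to prove that
\begin{equation}\label{lower}
\liminf_kk^{-n}B_{k\phi}(x)\geq\pi^{-n}\det Q\qquad\text{for $\mu_\phi$-a.e. }x\in\B.
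\end{equation}
We may assume that $p\not\equiv-\infty$.

\emph{(2) Minorants with some strict positivity.} Let $\hat p$ be the balayage of $p$ on $\B$. By (P2),
\begin{equation}\label{strict}
\hat p>p\qquad\mu_\phi\text{-a.e. on }\B.
\end{equation}
Fix $\eps>0$ and a smooth convex function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[\eps,\infty)$. On $2\B$ put
\begin{equation*}
q=\hat p+\eps(|z|^2-4),\qquad w=q-p,\qquad\rho=p+\theta(w).
\end{equation*}
The map $(y,y')\mapsto y+\theta(y'-y)$ is convex and nondecreasing in each variable. Hence $\rho$ defines a psh function, namely the decreasing limit of the same expression in the mollifications of $p$ and $q$. It satisfies $p\leq\rho\leq\hat p$, so it extends by $p$ to a psh weight on $Y$.

The mollifications converge in $W^{1,1}_{\rm loc}$. Computing for them and applying Fatou's lemma, we obtain
\begin{equation}\label{curv}
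i\partial\bar\partial\rho\geq\gamma:=\eps\,\theta'(w)\,i\partial\bar\partial|z|^2+\theta''(w)\,i\partial w\wedge\bar\partial w\quad\text{on }\B.
\end{equation}
In particular $\gamma$ has locally integrable coefficients. It follows that $\bar\partial(\theta'(w))=\theta''(w)\bar\partial w$ is in $L^2_{\rm loc}$.

The weight $\rho$ may exceed $\phi$, and we now correct this. Let $r=\mathbf 1_\B\max(\rho-\phi,0)$. This function is bounded, and it is upper semicontinuous on $\B$. For $0<t<1$ set
\begin{equation*}
\phi_t=\phi-\frac t{1-t}\,r,\qquad v_t=(1-t)P\phi_t+t\rho,\qquad D_t=\B\cap\{v_t=\phi\}.
\end{equation*}
Then $v_t$ is psh on $Y$, and $v_t\leq\phi$ a.e.\ on $X_0$. So $v_t\leq p$ and $D_t\subset D$. Also $i\partial\bar\partial v_t\geq t\gamma$ on $\B$.

By Proposition \ref{envelope}(i), $\mu_{\phi_t}|_\B$ is carried by $\{P\phi_t\geq\phi_t\}$. At a point of this set $\rho\geq\phi$, since otherwise $\phi=\phi_t\leq P\phi_t\leq p\leq\rho<\phi$. Therefore $v_t\geq(1-t)\phi_t+t\rho=\phi$ there, and the point lies in $D_t$. Now (P2), Theorem \ref{DT} and \eqref{contact} give
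\begin{equation*}
(1-t)^n\mu_{\phi_t}\leq\mathbf 1_{D_t}\MA(v_t)=\mathbf 1_{D_t}\mu_\phi\quad\text{on }\B.
\end{equation*}
As $t\to0$, the left side tends to $\mu_\phi$ by Proposition \ref{envelope}(ii). So $\bigcup_{j\geq2}D_{1/j}$ has full $\mu_\phi$-measure in $\B$, for each $\eps$.

We have $w\geq\eps$ wherever $\hat p\geq p+5\eps$. In view of \eqref{strict}, countably many of the sets
\begin{equation*}
E=D_t\cap\{w\geq\eps\}
\end{equation*}
cover $\mu_\phi$-almost all of $\B$. By \eqref{contact}, it is enough to prove \eqref{lower} when $x$ is a Lebesgue density point of one such set $E$ and $Q>0$.

\emph{(3) Peak sections.} Fix such $x,\eps,t$, and write $v=v_t$. Choose $\zeta$ so that $Q=|\zeta|^2$. The psh functions
\begin{equation*}
V_k(\zeta)=k(v-2\operatorname{Re}\Pi)(\zeta/\sqrt k)
\end{equation*}
are at most $|\zeta|^2+o(1)$ on compact sets. Since $v=\phi$ on $E$, they converge to $|\zeta|^2$ locally in measure. By the compactness of families of psh functions, they converge in $L^1_{\rm loc}$. Theorem \ref{DK} gives $e^{-V_k}\to e^{-|\zeta|^2}$ in $L^1$ on compact sets.

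Let $0\leq\chi\leq1$ be smooth, equal to $1$ for $|\zeta|\leq1$ and to $0$ for $|\zeta|\geq2$. For $R\geq1$ put $\chi_k(\zeta)=\chi(\sqrt k\zeta/R)$ and
\begin{equation*}
c_k=\theta'(w)\chi_k,\qquad\sigma_k=c_k\,e^{k\Pi}\,d\zeta_1\wedge\dots\wedge d\zeta_n .
\end{equation*}
Then $k^n\|\sigma_k\|^2_{k\phi}\leq\pi^n+o(1)$. We have
\begin{equation*}
\bar\partial c_k=\theta'(w)\bar\partial\chi_k+\chi_k\theta''(w)\bar\partial w.
\end{equation*}
Each of these two terms is controlled by the corresponding term of $\gamma$ in \eqref{curv}. Since $0\leq\theta'\leq1$ and $\theta''$ is bounded, this gives
\begin{equation*}
i\partial c_k\wedge\bar\partial c_k\leq C\Bigl(\mathbf 1_{\{R\leq\sqrt k|\zeta|\leq2R\}}+\frac1k\mathbf 1_{\{\sqrt k|\zeta|\leq2R\}}\Bigr)\,kt\gamma .
\end{equation*}
Here and below $C$ is independent of $k$ and $R$. For large $k$, Theorem \ref{L2} with the weight $kv$ gives holomorphic forms $s_k$ on $Y$ such that
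\begin{equation}\label{error}
\limsup_kk^n\|s_k-\sigma_k\|_{kv}^2\leq\delta_R^2:=C\int_{|\zeta|\geq R}e^{-|\zeta|^2}.
\end{equation}
As $v\leq\phi$ a.e.\ on $X_0$, we have $s_k\in\cH(k\phi)$ and
\begin{equation*}
k^{n/2}\|s_k\|_{k\phi}\leq\pi^{n/2}+\delta_R+o(1).
\end{equation*}

Write the local coefficient of $s_k$ as $h_k(\sqrt k\zeta)e^{k\Pi}$. Since $\theta'(w)=1$ on $E$, the functions $c_k(\zeta/\sqrt k)$ tend to $1$ in $L^2(\{|\zeta|<1\})$. On this ball $V_k\leq2$ for large $k$. So \eqref{error} and the submean inequality give $|h_k(0)-1|\leq C\delta_R+o(1)$. By \eqref{extremal}, for large $R$,
\begin{equation*}
\liminf_kk^{-n}B_{k\phi}(x)\geq\frac{(1-C\delta_R)^2}{(\pi^{n/2}+\delta_R)^2}.
\end{equation*}
Letting $R\to\infty$ proves \eqref{lower}.
\end{proof}

We can now drop the smoothness. As in \cite{BBWN11}, concavity lets us pass from the functionals $F_k$ to their derivatives.

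\begin{theorem}\label{thm:bergman}
For every locally bounded weight $\phi$, the measure $\mu_\phi$ is locally finite on $X$, and $k^{-n}\beta_{k\phi}\to\mu_\phi$ vaguely on $X$. If $\phi_j\to\phi$ uniformly, then $\mu_{\phi_j}\to\mu_\phi$ vaguely on $X$.
\end{theorem}

\begin{proof}
Let $\B$ be a coordinate ball of $X_0$, let $|\phi|\leq M$ on $3\B$, and let $u\in C_c^\infty(\B)$. Put $q=\max(P\phi,-M)$ on $3\B$. Let $q_j\downarrow q$ be its mollifications on $2\B$, so that $|q_j|\leq M$.

Define $\psi$ and $\psi_j$ to be $q$ and $q_j$ on $\B$, and to be $\phi$ elsewhere. Then $P\phi\leq\psi\leq\phi$ a.e., so $P\psi=P\phi$. The sets $G_{j,\delta}=\B\cap\{q_j>q+\delta\}$ are open. We use Proposition \ref{mass} with the bound $M+\sup|u|$. By (P3),
\begin{equation*}
\omega_{j,\delta}:=\limsup_km_k(G_{j,\delta})\longrightarrow0\quad\text{as }j\to\infty,\text{ for each }\delta>0.
\end{equation*}

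\emph{(1) Lowering $\phi$ to $\psi$ has negligible cost.} For $0<s\leq1$, the weight $\psi^s=\psi+s(\phi-\psi)$ has envelope $P\phi$. By Lemma \ref{decay} with $h=q_j+\delta$, for large $k$ we have
\begin{equation*}
B_{k\psi^s}\leq e^{-k\delta}\quad\text{on }\{\phi-\psi\geq3\delta/s\}\setminus G_{j,\delta}.
\end{equation*}
It follows that
\begin{equation*}
\limsup_k\int(\phi-\psi)\,k^{-n}\beta_{k\psi^s}\leq C\delta/s+2M\omega_{j,\delta}.
\end{equation*}
Let $j\to\infty$ and then $\delta\to0$. By \eqref{integral} and dominated convergence in $s$,
\begin{equation}\label{nocost}
F_k(\psi,\phi-\psi)\longrightarrow0 .
\end{equation}

\emph{(2) The limit for $\psi$.} Let $|t|\leq1$. By \eqref{cocycle},
\begin{equation*}
F_k(\psi,tu)-F_k(\psi_j,tu)=F_k(\psi,\psi_j-\psi)-F_k(\psi+tu,\psi_j-\psi).
\end{equation*}
By \eqref{integral}, each of the two terms on the right is nonnegative and has upper limit at most $C\delta+2M\omega_{j,\delta}$.

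The weights $\psi_j+su$ are smooth on $\B$. By Proposition \ref{smooth} and \eqref{integral},
\begin{equation*}
\lim_kF_k(\psi_j,tu)=\int_0^tds\int u\,d\mu_{\psi_j+su}.
\end{equation*}
Let $j\to\infty$, using Proposition \ref{envelope}(ii), and then let $\delta\to0$. Proposition \ref{mass}(i) dominates the integrands in $s$ at each stage. We obtain
\begin{equation*}
\lim_kF_k(\psi,tu)=f(t):=\int_0^tds\int u\,d\mu_{\psi+su}.
\end{equation*}
By Proposition \ref{envelope}(ii) again, $f'(0)=\int u\,d\mu_\psi=\int u\,d\mu_\phi$.

\emph{(3) Convergence on $X_0$.} By \eqref{integral} and \eqref{cocycle},
\begin{align*}
t\int u\,k^{-n}\beta_{k\phi}&\geq F_k(\phi,tu)\\
&=F_k(\psi,tu)+F_k(\psi+tu,\phi-\psi)-F_k(\psi,\phi-\psi).
\end{align*}
The middle term is nonnegative. By \eqref{nocost}, the left side has lower limit at least $f(t)$. Divide by $t$ and let $t\to0$ from each side. This gives $\int u\,k^{-n}\beta_{k\phi}\to\int u\,d\mu_\phi$. A partition of unity and Proposition \ref{mass}(i) now give vague convergence on $X_0$.

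\emph{(4) Convergence on $X$.} Let $\B$ be a coordinate ball of $X$, and consider weights $\phi$ bounded by a fixed $M$ on $2\B$. Given $\eps>0$, (P3) and Proposition \ref{mass}(ii) provide an open set $G$ with $\B\setminus X_0\subset G\subset\B$ and $\limsup_km_k(G)\leq\eps$. Step (3), applied on the open sets $\B\cap X_0$ and $G\cap X_0$, gives $\mu_\phi(\B)\leq C$ and $\mu_\phi(G)\leq\eps$ for all these weights.

Every $u\in C_c(\B)$ is the sum of an element of $C_c(X_0)$ and a function supported in $G$ and bounded by $\sup|u|$. So the convergence in step (3), and that in Proposition \ref{envelope}(ii), extend to $X$.
\end{proof}

\subsection{Proof of the large deviation principle}

\begin{proposition}\label{limit}
For every $u\in C_c(X)$ we have $F_k(\phi,u)\to\cF_\phi(u)$. The functional $\cF_\phi$ is finite, concave and Gateaux differentiable on $C_c(X)$. Its derivative at $u$ is $\mu_{\phi+u}$.
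\end{proposition}

\begin{proof}
The limit follows from \eqref{integral} and Theorem \ref{thm:bergman}, with domination by Proposition \ref{mass}(i). Concavity and \eqref{cocycle} pass to the limit. Hence, for $h\in C_c(X)$,
\begin{equation}\label{increment}
\cF_\phi(u+th)-\cF_\phi(u)=\cF_{\phi+u}(th)=\int_0^tds\int_Xh\,d\mu_{\phi+u+sh}.
\end{equation}
The inner integral is continuous in $s$ by Theorem \ref{thm:bergman}.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $(X,\cL)$ satisfies Condition $\mathfrak B$, and let $\phi$ be a locally bounded weight. Then $L_k=k^{-n}\Theta_k$ obeys an LDP in $M_+$ at speed $k^{n+1}$, with the good rate function
\begin{equation*}
I_\phi(\mu)=\sup_{u\in C_c^\infty(X)}\Bigl\{\cF_\phi(u)-\int_Xu\,d\mu\Bigr\}.
\end{equation*}
Moreover $I_\phi(\mu)=0$ if and only if $\mu=\mu_\phi$.
\end{theorem}

\begin{proof}
Put $r_k=k^{n+1}$. Exponential tightness is obtained as in \cite[Proposition 3.16]{Eum26}. Choose $0\leq\chi_j\in C_c(X)$, $j\geq1$, such that each compact set lies in some $\{\chi_j=1\}$. By \eqref{integral} and Proposition \ref{mass}(i), there are constants $b_j$ with $\mathbb E\,e^{r_k\langle\chi_j,L_k\rangle}\leq e^{r_kb_j}$ for all $k$. The set
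\begin{equation*}
\mathcal K_\alpha=\{\mu\in M_+:\langle\chi_j,\mu\rangle\leq b_j+\alpha+j\text{ for all }j\}
\end{equation*}
is compact. Markov's inequality gives
\begin{equation*}
\mathbb P(L_k\notin\mathcal K_\alpha)\leq\sum_{j\geq1}e^{-r_k(\alpha+j)}\leq e^{-r_k\alpha}.
\end{equation*}

Theorem \ref{GE} and Proposition \ref{limit} now give the LDP, with the supremum taken over $C_c(X)$. By \eqref{increment} and Proposition \ref{mass}(i), $\cF_\phi$ is continuous under uniform convergence with supports in a fixed compact set. So smooth test functions give the same supremum.

Finally, since $\cF_\phi(0)=0$, the equality $I_\phi(\mu)=0$ says that $\mu$ is a supergradient of $\cF_\phi$ at $0$. By Proposition \ref{limit}, the only supergradient there is $\mu_\phi$.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{sec:sharp}

In this section $\cL$ is trivial, and $z=(z_1,z')\in\C\times\C^{n-1}$.

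\begin{theorem}\label{thm:sharp}
Let $n\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a connected manifold $X$, a local biholomorphism $\varpi:X\to\C^n$, and a smooth function $\phi$ with $dd^c\phi=\varpi^*dd^c|z|^2$, such that $(L_k)_{k\in\mathbb N}$ satisfies no LDP in $M_+$ at any speed.
\item There is a negative psh function on a ball in $\C^n$, smooth and strictly psh off a hyperplane, for which every $\Theta_k$ is well defined but $L_k$ satisfies no LDP in $M_+$ with a good rate function at any speed.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $a_j=\log j$ and $\epsilon_j=4^{-j}$ for $j\geq1$. The closed discs with centers $a_j$ and radii $\epsilon_j$ are disjoint. Let $g$ be an entire function of $z_1$ whose zeros are the $a_j$, all simple. Put
\begin{equation*}
\Omega=\{z\in\C^n:g(z_1)\neq0\},\qquad S_j=\{z:z_1-a_j\in(0,\epsilon_j],\ |z'|\leq1\},
\end{equation*}
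and let $\Omega'=\Omega\setminus\bigcup_jS_j$, a connected open set. Consider the spirals
\begin{equation*}
\Sigma_j=\{(r,\vartheta,z'):0<r<\epsilon_j,\ -\pi<\vartheta<1/r,\ |z'|<1\},
\end{equation*}
with the complex structure pulled back by $\varpi(r,\vartheta,z')=(a_j+re^{i\vartheta},z')$.

Form $X$ by gluing the part $\{\vartheta<0\}$ of each $\Sigma_j$ to its image in $\Omega'$. The boundary $\{\vartheta=0\}$ of this part is mapped into $S_j$, which has been removed, so $X$ is Hausdorff. It is connected, and $\varpi$ extends by the identity on $\Omega'$ to a local biholomorphism $X\to\Omega$. Let
\begin{equation*}
\phi=\varpi^*\bigl(|z|^2+\log|g(z_1)|\bigr).
\end{equation*}

Every holomorphic function on $\Omega'$ extends to $\Omega$, by the Cauchy integral in $z_n$ over circles $|z_n|=R>1$. By the identity theorem, every holomorphic function on $X$ is then pulled back from $\Omega$. With $m(z)=\#\varpi^{-1}(z)$, this identifies
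\begin{equation*}
\cH(k\phi)=\Bigl\{f\in\mathcal O(\Omega):\int_\Omega|f|^2|g|^{-k}e^{-k|z|^2}m\,d\lambda<\infty\Bigr\}.
\end{equation*}
Let $N_j=\{|z_1-a_j|<\epsilon_j,\ |z'|<1\}$. Up to null sets, $m\geq1$ everywhere, $m=1$ outside the $N_j$, and
\begin{equation*}
\frac1{2\pi|z_1-a_j|}\leq m\leq2+\frac1{2\pi|z_1-a_j|}\quad\text{on }N_j.
\end{equation*}
In particular $C_1:=\int(m-1)\,d\lambda$ is finite.

Let $k=2l-1$ be odd, and write $f\in\cH(k\phi)$ as $g^lh$ with $h\in\mathcal O(\Omega)$. Then $\int|h|^2|g|e^{-k|z|^2}m<\infty$. On $N_j$ the product $|g|m$ is bounded below by a positive constant. So $h$ is square integrable there and extends holomorphically to $N_j$. Its Laurent coefficients of negative index in $z_1-a_j$ vanish for $|z'|<1$, and hence for all $z'$. Thus $h$ is entire.

The submean inequality now gives $|h^2g|\leq Ce^{2k|z|^2}$. For fixed $z'$, the function $h^2g$ has order at most two in $z_1$ and vanishes at every $\log j$. By Jensen's formula it is zero. Therefore $\cH(k\phi)=0$, and $L_k=0$ almost surely.

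Let $k=2l$ be even, and let $K$ be a closed ball in $\{\operatorname{Re}z_1\leq-2\}\subset\Omega'$. For $x\in K$, use $f=g^le^{kz\cdot\bar x}$ in \eqref{extremal}. The point $x$ has distance at least $1$ from every $N_j$, so
\begin{equation*}
B_{k\phi}(x)\geq\Bigl(\int e^{-k|z-x|^2}m\,d\lambda\Bigr)^{-1}\geq\frac1{\pi^nk^{-n}+C_1e^{-k}}.
\end{equation*}
By the variance bound in \eqref{DPP}, there is $c>0$ such that $\mathbb P(L_k(K)\geq c)\to1$ along even $k$.

Suppose an LDP held. The lower bound along odd $k$ would make the rate function infinite on the open set $M_+\setminus\{0\}$. The upper bound for the closed set $\{\mu(K)\geq c\}$ would then fail along even $k$.

(ii) We use Kiselman's example \cite{Kis84}. On $X=\{|z|<1/2\}$ let
\begin{equation*}
\phi=t^{1/2}(|z'|^2-1),\qquad t=-\log|z_1|^2 .
\end{equation*}
On the Stein manifold $X^*=X\setminus\{z_1=0\}$, the complex Hessian in $z'$ is $t^{1/2}$ times the identity, and
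\begin{equation*}
\det(\partial_j\bar\partial_l\phi)=\tfrac12\,|z_1|^{-2}\,t^{n/2-2}\bigl(\tfrac12-|z'|^2\bigr)>0 .
\end{equation*}
So $\phi$ is strictly psh on $X^*$, and it extends by $-\infty$ to a negative psh function on $X$. Since $\int^\infty t^{n/2-2}dt=\infty$, the measure $\MA(\phi)$ has infinite mass on $K\cap X^*$, where $K=\{|z|\leq1/4\}$.

We have $1\leq e^{-k\phi}\leq e^{k\sqrt t}\in L^1(X)$. Hence $X$ and $X^*$ have the same Bergman spaces, and $\beta_{k\phi}$ is locally finite on $X$. So $\Theta_k$ is well defined on $X$. Theorem \ref{thm:bergman} on $X^*$ gives $k^{-n}\beta_{k\phi}(K)\to\infty$. By the variance bound, $\mathbb P(L_k(K)\geq A)\to1$ for every $A$.

If an LDP held with a good rate function $I$, we could choose $A$ with $\mu(K)<A$ on $\{I\leq1\}$. The upper bound would then give $\mathbb P(L_k(K)\geq A)\to0$, a contradiction.
\end{proof}

\begin{remark}
The use of $n$-forms is essential too. The computation in (i) applies on $\Omega$ itself, also for $n=1$, to any smooth density $m\geq1$ that equals $1$ outside the discs, is at least $1/|z_1-a_j|$ near each $a_j$, and has $\int(m-1)<\infty$. So the LDP can fail on a plane domain for Bergman spaces of functions with respect to an arbitrary smooth volume form.
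\end{remark}

\section{Outlook}

We have left three questions open. First, the identity between $\cF_\phi$ and the energy \eqref{defE} is proved here only on Stein manifolds and for locally bounded $P\phi$. In the other cases we have only the formula \eqref{defF}, and one would like an integration by parts at infinity for non-pluripolar products.

Second, Theorem \ref{thm:sharp}(ii) uses a weight of locally infinite Monge--Amp\`ere mass. It does not decide which unbounded psh weights satisfy an LDP.

Third, Proposition \ref{limit} gives $I_\phi(\mu_{\phi+u})=\cF_\phi(u)-\int u\,d\mu_{\phi+u}$ for $u\in C_c(X)$, but we have not described all measures of finite rate. One expects them to be the Monge--Amp\`ere measures of a finite energy class relative to $P\phi$.

\begin{thebibliography}{BBWN11}

\bibitem[BT82]{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

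\bibitem[BT87]{BT87} E.~Bedford and B.~A.~Taylor, \emph{Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987), 225--251.

\bibitem[Ber09]{Ber09} R.~J.~Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009), 1485--1524.

\bibitem[Ber14]{Ber14} R.~J.~Berman, \emph{Determinantal point processes and fermions on complex manifolds: large deviations and bosonization}, Comm. Math. Phys. 327 (2014), 1--47.

\bibitem[BB10]{BB10} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem[BBWN11]{BBWN11} R.~Berman, S.~Boucksom and D.~Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. 207 (2011), 1--27.

\bibitem[BD26]{BD26} Z.~B{\l}ocki and T.~Darvas, \emph{Sharp $C^{1,\bar1}$ estimates in K\"ahler quantization and non-pluripolar Radon measures}, arXiv:2602.03111.

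\bibitem[Dem82]{Dem82} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 457--511.

\bibitem[DK01]{DK01} J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 525--556.

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem[DT21]{DT21} E.~Di Nezza and S.~Trapani, \emph{Monge--Amp\`ere measures on contact sets}, Math. Res. Lett. 28 (2021), 1337--1352.

\bibitem[DF83]{DF83} H.~Donnelly and C.~Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. 118 (1983), 593--618.

\bibitem[Eng02]{Eng02} M.~Engli\v s, \emph{Weighted Bergman kernels and quantization}, Comm. Math. Phys. 227 (2002), 211--241.

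\bibitem[Eum24]{Eum24} K.~Eum, \emph{Limiting behavior of determinantal point processes associated with weighted Bergman kernels}, arXiv:2404.14793.

\bibitem[Eum26]{Eum26} K.~Eum, \emph{Large deviation principle for determinantal point processes on Stein manifolds}, arXiv:2610.17669.

\bibitem[Fin25]{Fin25} S.~Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, arXiv:2502.01554.

\bibitem[FN80]{FN80} J.~E.~Forn\ae ss and R.~Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. 248 (1980), 47--72.

\bibitem[GLZ19]{GLZ19} V.~Guedj, C.~H.~Lu and A.~Zeriahi, \emph{Plurisubharmonic envelopes and supersolutions}, J. Differential Geom. 113 (2019), 273--313.

\bibitem[GZ17]{GZ17} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[H\"or90]{Hor90} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

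\bibitem[HM14]{HM14} C.-Y.~Hsiao and G.~Marinescu, \emph{Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles}, Comm. Anal. Geom. 22 (2014), 1--108.

\bibitem[Kis84]{Kis84} C.~O.~Kiselman, \emph{Sur la d\'efinition de l'op\'erateur de Monge--Amp\`ere complexe}, Analyse complexe (Toulouse, 1983), Lecture Notes in Math. 1094, Springer, 1984, 139--150.

\bibitem[Lin01]{Lin01} N.~Lindholm, \emph{Sampling in weighted $L^p$ spaces of entire functions in $\C^n$ and estimates of the Bergman kernel}, J. Funct. Anal. 182 (2001), 390--426.

\bibitem[OT87]{OT87} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem[ST03]{ST03} T.~Shirai and Y.~Takahashi, \emph{Random point fields associated with certain Fredholm determinants I}, J. Funct. Anal. 205 (2003), 414--463.

\bibitem[Sos00]{Sos00} A.~Soshnikov, \emph{Determinantal random point fields}, Russian Math. Surveys 55 (2000), 923--975.

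\end{thebibliography}

\end{document}
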